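\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\allowdisplaybreaks

\title[Boundary regularity and Green function estimates by duality]{A duality proof of optimal boundary regularity and Green function estimates for nonlocal equations in divergence form}
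\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Weidner proved $C^s$ boundary regularity, a Hopf lemma, and sharp two-sided Green function estimates in $C^{1,\alpha}$ domains for nonlocal operators in divergence form with H\"older continuous coefficients. We give a short proof of all three results in their full generality. It consists in testing the equation of an averaged Green function with a one-dimensional barrier, whose properties follow from an exact identity for the energy of its translates. The argument needs no Campanato iteration, blow-up, or Liouville theorem, and it uses no earlier boundary estimate, not even for translation invariant operators.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the two main theorems of Kim and Weidner \cite{KiWe24}. Both concern operators
\begin{equation}\label{eq:op}
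Lu(x)=2\,\mathrm{p.v.}\int_{\R^n}(u(x)-u(y))K(x,y)\dd y
\end{equation}
whose kernels are symmetric and comparable to that of the fractional Laplacian,
\begin{equation}\label{eq:K1}
\lambda|x-y|^{-n-2s}\le K(x,y)=K(y,x)\le\Lambda|x-y|^{-n-2s},
\end{equation}
and H\"older continuous under translations on a set $\cA\subset\R^n$:
\begin{equation}\label{eq:K2}
|K(x+h,y+h)-K(x,y)|\le\Lambda|h|^\sigma|x-y|^{-n-2s}\qquad\text{for } x,y\in\cA,\ h\in B_1.
\end{equation}
Here and below $s\in(0,1)$, $n>2s$, $0<\lambda\le\Lambda$, $\alpha,\sigma\in(0,s)$, and $d_\Omega=\dist(\cdot,\R^n\setminus\Omega)$. The kernel may be merely measurable as a function of $x-y$, and $Lu$ need not be defined pointwise even for smooth $u$.

\subsection{Two-sided Green function estimates}

Sharp bounds for the Green function of the fractional Laplacian in $C^{1,1}$ domains are due to \cite{ChSo98,Kul97}. Kernels with coefficients were treated in \cite{KiKi14,GKK20} under structural conditions that make $L$ a lower order perturbation of an isotropic operator. The general case is \cite[Theorem 1.1]{KiWe24}.

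\begin{theorem}\label{thm:green}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, and let $K$ satisfy \eqref{eq:K1}, and \eqref{eq:K2} with $\cA=\Omega$. Then the Green function of $L$ in $\Omega$ satisfies
\[
G(x,y)\asymp\left(\frac{d_\Omega(x)}{|x-y|}\wedge1\right)^s\left(\frac{d_\Omega(y)}{|x-y|}\wedge1\right)^s|x-y|^{2s-n}\qquad\text{for } x\ne y \text{ in }\Omega,
\]
with constants depending only on $n,s,\lambda,\Lambda,\alpha,\sigma$, and $\Omega$.
\end{theorem}

\subsection{Optimal boundary regularity}

For translation invariant operators, $C^s$ regularity up to the boundary was first proved for homogeneous kernels \cite{RoSe14,Gru15,RoSe17}. It was extended to all kernels satisfying \eqref{eq:K1} in \cite{RoWe24}, and to general symmetric L\'evy operators of order $2s$ in \cite{GrRo26}. The case of coefficients is \cite[Theorem 1.6]{KiWe24}.

\begin{theorem}\label{thm:Cs}
Let $\Omega$ be a $C^{1,\alpha}$ domain, and let $K$ satisfy \eqref{eq:K1}, and \eqref{eq:K2} with $\cA=\Omega\cap B_1$. Let $p\in(0,s]$, $q\in(\frac np,\infty]$, and $d_\Omega^{s-p}f\in L^q(\Omega\cap B_1)$. If $u$ is a weak solution to
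\[
Lu=f\quad\text{in }\Omega\cap B_1,\qquad u=0\quad\text{in }B_1\setminus\Omega,
\]
then $u\in C^s_{\loc}(\overline\Omega\cap B_1)$ and
\[
\|u\|_{C^s(\overline{\Omega\cap B_{1/2}})}\le C\left(\|u\|_{L^1_{2s}(\R^n)}+\|d_\Omega^{s-p}f\|_{L^q(\Omega\cap B_1)}\right).
\]
If in addition $u\ge0$ in $\R^n$ and $f\ge0$, then
\[
u\ge c\,\|u\|_{L^1_{2s}(\R^n)}\,d_\Omega^s\qquad\text{in }\Omega\cap B_{1/2}.
\]
The constants $c,C>0$ depend only on $n,s,\lambda,\Lambda,\alpha,\sigma,p,q$, and $\Omega$.
\end{theorem}

These statements are slightly stronger than those in \cite{KiWe24}: condition \eqref{eq:K2} is needed only for points of $\Omega$, and the dependence of the Hopf constant on $u$ is explicit. We do not address the further results of \cite{KiWe24} on flat Lipschitz domains and on the regularity of $u/d_\Omega^s$.

\subsection{Strategy of the proof}

The proof in \cite{KiWe24} starts from the boundary expansion of \cite{RoWe24}, which rests on a free boundary problem, a Liouville theorem, and a blow-up argument. It continues with a Morrey iteration, a stability estimate for barriers adapted to $\Omega$, and a Campanato iteration. Both iterations are run again for the Hopf lemma. To our knowledge, the subsequent work on equations with coefficients \cite{BKK24,SvWe25,KNW26} also proceeds through decay estimates of this kind. Our argument has three steps. The only regularity results that it quotes are the interior estimates in Proposition \ref{prop:quoted}.

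\subsubsection{A barrier on the half-line}
Let $\cE_1$ be a translation invariant energy on $\R$, and let $b$ minimize
\[
I(v)=\cE_1(v,v)+\int_0^\infty(1-av)^2\dd t
\]
among functions vanishing on $(-\infty,0]$. Translating $b$ by $h>0$ increases $I$ by exactly $h$. Since $I$ is quadratic, $w=b-b(\cdot-h)$ satisfies
\[
\cE_1(w,w)+a^2\|w\|_{L^2}^2=h.
\]
This identity gives $b(t)\asymp t^s$ near $0$. It also measures the cost of moving the boundary by $h$, which is what is needed to treat a curved domain.

\subsubsection{The dual solution}
Let $0\in\partial\Omega$, and rescale so that $K$ and $\Omega$ are $\delta$-close to a translation invariant kernel and a half-space. Let $g$ solve $Lg=r^{-n-s}\1_{B_r}$ in $\Omega\cap B_1$ with zero exterior data. By duality, the growth of solutions at $0$ is governed by bounds for $g$ that are uniform in $r$. For $a\asymp\rho^{-s}$, the barrier is a supersolution whose right-hand side has size $\rho^{-s}$ on $(0,\rho)$. Testing the equation for $g$ with $b(x_n)$ therefore leads to
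\[
M\le C+C\sqrt\delta\,M,\qquad\text{where } M=1+\sup_{\rho>0}\rho^{-s}\int_{B_\rho}g.
\]
This one absorption replaces both iterations. Testing with $b(x_n)-C|x|^{s+\eps}$ gives $\int g\ge c$, which is the dual form of the Hopf lemma. The test functions need only have a sign outside the domain, so no barrier adapted to $\Omega$ is required.

\subsubsection{Conclusion}
The two bounds for $g$ show that a nonnegative $L$-harmonic function is comparable to $d_\Omega^s$ times a weighted $L^1$ norm, see Theorem \ref{thm:local}. Applying this once in each variable gives Theorem \ref{thm:green}. Not even the near-diagonal bounds for $G$ are needed as an input.

\smallskip

Several ingredients come from earlier work. Duality and averaged Green functions go back to \cite{LSW63,GrWi82}, and perturbations of Green functions are summed over scales in \cite{Anc97}. The frozen kernel, and the estimation of the freezing error in the energy norm, are as in \cite{KiWe24}. Shifting a half-space solution at each dyadic scale is the method used for translation invariant operators in \cite{GrRo26}, following Ladyzhenskaya and Ural'tseva. The second term of $I$ plays the role of the volume term in the one-phase functional of \cite{RoWe24}. The bound $b\asymp t^s$ itself is known from the fluctuation theory of L\'evy processes \cite{KMR13}. Finally, comparing harmonic functions with a weighted $L^1$ norm is familiar from boundary Harnack principles \cite{BKK08,CaCh24}.

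\subsection{Outline}

Sections \ref{sec:prelim} and \ref{sec:aux} contain notation and standard facts about weak solutions. The barrier is constructed in Section \ref{sec:barrier}, and Section \ref{sec:freezing} shows that it almost solves an equation for $L$. The dual solution is estimated in Section \ref{sec:dual}. Theorems \ref{thm:Cs} and \ref{thm:green} are deduced in Sections \ref{sec:Cs} and \ref{sec:green}.

\section{Preliminaries}\label{sec:prelim}

We always assume \eqref{eq:K1}. Unless stated otherwise, constants $c,C>0$ depend only on $n,s,\lambda,\Lambda,\alpha,\sigma$, and on $p,q$ where these occur. We write $x=(x',x_n)$ and use the cutoff functions
\[
\zeta_r(x)=\min\{1,(2-|x|/r)_+\},
\]
which equal $1$ in $B_r$ and vanish outside $B_{2r}$.

\subsection{Weighted averages}

We combine the local average and the tail of a function in one quantity:
\[
T(u;r,x)=\int_{\R^n}|u|\,\omega_{r,x},\qquad\omega_{r,x}(y)=\frac{r^{2s}}{(r+|x-y|)^{n+2s}}.
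\]
Thus $\|u\|_{L^1_{2s}(\R^n)}=T(u;1,0)$. Comparing the weights gives
\begin{equation}\label{eq:T1}
T(u;r,x)\asymp T(u;\tilde r,\tilde x)\qquad\text{if } \tilde r\asymp r\text{ and }|x-\tilde x|\le Cr.
\end{equation}
For fixed $m<n+2s$, summing over dyadic annuli gives
\begin{equation}\label{eq:T2}
\int_{B_\rho}|u|\le A\rho^m\ \text{ for all }\rho\ge r\qquad\Longrightarrow\qquad T(u;r,0)\le CAr^{m-n}.
\end{equation}

\subsection{Function spaces and weak solutions}

Let $[u]_{H^s(B)}^2=\int_B\int_B|u(x)-u(y)|^2|x-y|^{-n-2s}\dd y\dd x$ and $[u]=[u]_{H^s(\R^n)}$. We denote by $H^s_D$ the space of functions in $H^s(\R^n)$ that vanish a.e.\ outside $D$. The Sobolev inequality $\|\varphi\|_{L^{2n/(n-2s)}}\le C[\varphi]$ implies
\begin{equation}\label{eq:poincare}
r^{-n/2}\|\varphi\|_{L^1}\le C\|\varphi\|_{L^2}\le Cr^s[\varphi]\qquad\text{for }\varphi\in H^s_{B_r}.
\end{equation}
For a kernel $J$ we set
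\[
\cE^J(u,\varphi)=\iint(u(x)-u(y))(\varphi(x)-\varphi(y))J(x,y)\dd y\dd x,
\]
and we abbreviate $\cE=\cE^K$ and $\cE(u)=\cE(u,u)$.

For a ball $B$ let $X(B)=H^s_{\loc}(B)\cap L^1_{2s}(\R^n)$. If $u\in X(B)$, then $\cE(u,\cdot)$ is a bounded functional on $H^s_{B'}$ for every $B'\Subset B$. We say that $Lu\le f$ in $\Omega\cap B$ if $u\in X(B)$ and $\cE(u,\varphi)\le\int f\varphi$ for all $0\le\varphi\in H^s_\Omega$ with compact support in $B$. Supersolutions and solutions are defined accordingly. A weak solution in the sense of \cite{KiWe24} that vanishes in $B\setminus\Omega$ is a solution in this sense.

If $D$ is bounded and open and $|f|\in(H^s_D)^*$, we let $\cG_Df$ be the unique $w\in H^s_D$ with $\cE(w,\varphi)=\int f\varphi$ for all $\varphi\in H^s_D$. The operator $\cG_D$ is symmetric, and testing with $w_-$ shows that it preserves nonnegativity.

Two elementary identities will be used repeatedly. If $u\in X(B)$ and $\zeta$ is Lipschitz with compact support in $B$, then expanding the squares gives
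\begin{equation}\label{eq:product}
\cE(\zeta u)=\cE(u,\zeta^2u)+\iint u(x)u(y)(\zeta(x)-\zeta(y))^2K(x,y)\dd y\dd x.
\end{equation}
If $u$ and $\varphi$ have disjoint supports, then
\begin{equation}\label{eq:disjoint}
\cE(u,\varphi)=-2\iint\varphi(x)u(y)K(x,y)\dd y\dd x.
\end{equation}

\section{Auxiliary results for weak solutions}\label{sec:aux}

We begin with the three interior estimates that we take from the literature. Parts (i) and (ii) below are the local boundedness and the weak Harnack inequality of the nonlocal De Giorgi--Nash--Moser theory \cite{DKP16,DKP14}; for the versions with $L^1$ averages see also \cite[Section 3]{KLL23} and \cite[Section 3]{KiLe23}. Part (iii) is the case of exponent $s<\min\{2s-\frac nq,1\}$ in \cite[Theorem 1.1]{Now21}; see also \cite{Fal20}.

\begin{proposition}\label{prop:quoted}
Let all balls be centered at $x\in\R^n$.
\begin{itemize}
\item[(i)] If $u\ge0$ in $\R^n$ and $Lu\le0$ in $B_R$, then $u\le C\,T(u;R,x)$ a.e.\ in $B_{R/2}$.
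\item[(ii)] If $u\ge0$ in $\R^n$ and $Lu\ge0$ in $B_R$, then $u\ge cR^{-n}\int_{B_{R/4}}u$ a.e.\ in $B_{R/4}$.
\item[(iii)] Let $R\le1$ and $q>n/s$, and assume \eqref{eq:K2} with $\cA=B_R$. If $Lu=f$ in $B_R$, then
\[
R^s[u]_{C^s(B_{R/4})}\le C\left(R^{-\frac n2}\|u\|_{L^2(B_{R/2})}+T(u;R,x)+R^{2s-\frac nq}\|f\|_{L^q(B_R)}\right).
\]
\end{itemize}
\end{proposition}

Kato's inequality allows us to apply (i) across the boundary.

\begin{lemma}\label{lem:kato}
Let $\Omega$ be open and $f$ bounded. If $Lu=f$ in $\Omega\cap B$ and $u=0$ in $B\setminus\Omega$, then $L|u|\le|f|\1_\Omega$ in $B$.
\end{lemma}

\begin{proof}
Let $\Theta(t)=(t^2+\tau^2)^{1/2}$ and $0\le\varphi\in C_c^\infty(B)$. By convexity,
\[
\Theta'(u(y))(u(x)-u(y))\le\Theta(u(x))-\Theta(u(y))\le\Theta'(u(x))(u(x)-u(y)).
\]
Since $\Theta'(0)=0$, the function $\Theta'(u)\varphi$ belongs to $H^s_\Omega$. Hence $\cE(\Theta(u),\varphi)\le\cE(u,\Theta'(u)\varphi)\le\int_\Omega|f|\varphi$. We let $\tau\to0$ by dominated convergence, and pass to general $\varphi$ by mollification.
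\end{proof}

The next lemma is the maximum principle in dual form.

\begin{lemma}\label{lem:max}
Let $D\subset B_1$ be open, let $\mu\ge0$ be bounded and vanish outside $D$, and let $g=\cG_D\mu$. Then $Lg\le\mu$ in every ball, and the following hold.
\begin{itemize}
\item[(i)] If $W\in H^s_{\loc}(\R^n)\cap L^1_{2s}(\R^n)$ and $W\ge0$ outside $D$, then $\cE(W,g)\le\int\mu W$.
\item[(ii)] If $0\le u\in X(B_{10})$ and $\cE(u,g)\ge0$, then
\[
\int\mu u\ge c\,\|g\|_{L^1}\int_{\R^n\setminus B_4}u(y)|y|^{-n-2s}\dd y.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:kato}, as $g\ge0$. For (i), write $W=\zeta_2W_++(1-\zeta_2)W_+-W_-$. The first claim gives $\cE(\zeta_2W_+,g)\le\int\mu W_+$. The second term contributes a nonpositive amount by \eqref{eq:disjoint}. Finally, $\cE(W_-,g)=\int\mu W_-$ because $W_-\in H^s_D$.

For (ii), we apply (i) to $\zeta_2u$ and obtain $\int\mu u\ge\cE(\zeta_2u,g)\ge-\cE((1-\zeta_2)u,g)$. Now use \eqref{eq:disjoint} and \eqref{eq:K1}.
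\end{proof}

We will use the interior estimates in the following form.

\begin{corollary}\label{cor:int}
Let all balls be centered at $x\in\R^n$.
\begin{itemize}
\item[(i)] If $u\ge0$ in $\R^n$ and $Lu\le A$ in $B_R$ for a constant $A\ge0$, then $u\le C(T(u;R,x)+AR^{2s})$ a.e.\ in $B_{R/2}$.
\item[(ii)] If $u\ge0$ in $\R^n$ and $Lu\ge0$ in $B_R$, then $u\ge c\,T(u;R,x)$ a.e.\ in $B_{R/4}$.
\item[(iii)] In the setting of Proposition \ref{prop:quoted}(iii),
\[
\|u\|_{L^\infty(B_{R/4})}+R^s[u]_{C^s(B_{R/4})}\le C\left(T(u;R,x)+R^{2s-\frac nq}\|f\|_{L^q(B_R)}\right).
\]
\end{itemize}
\end{corollary}

\begin{proof}
(i) By \eqref{eq:disjoint}, Proposition \ref{prop:quoted}(i) applies to $u+CAR^{2s}\1_{\R^n\setminus B_{2R}}$ if $C$ is large.

(ii) By scaling we may take $x=0$ and $R=16$. Let $D=B_1$, $\mu=\1_{B_1}$, and $g=\cG_D\mu$. By the Cauchy--Schwarz inequality, $\|g\|_{L^1}=\cE(g)\ge(\int\zeta_{1/2})^2/\cE(\zeta_{1/2})\ge c$. Lemma \ref{lem:max}(ii) thus gives $T(u;16,0)\le C\int_{B_4}u$, and Proposition \ref{prop:quoted}(ii) concludes.

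(iii) Note that $q>2$. By \eqref{eq:poincare}, $u_1=\cG_{B_R}f$ satisfies $\|u_1\|_{L^2}\le CR^{2s}\|f\|_{L^2(B_R)}$. By Lemma \ref{lem:kato}, part (i) applies to $|u-u_1|$. Together these bound the $L^2$ term in Proposition \ref{prop:quoted}(iii), and hence the seminorm. The supremum is at most the average plus the oscillation.
\end{proof}

\section{A one-dimensional barrier}\label{sec:barrier}

In this section we construct the barrier. Let $k$ be an even, compactly supported kernel on $\R$ with
\begin{equation}\label{eq:k}
c|t|^{-1-2s}\1_{\{|t|\le9\}}\le k(t)\le C|t|^{-1-2s},
\end{equation}
and let $\cE_1$ be the form on $\R$ with kernel $k(t-t')$.

\begin{proposition}\label{prop:barrier}
For every $\rho\in(0,1]$ there are a bounded function $b$ on $\R$ with $\cE_1(b)<\infty$ and a function $F$ on $(0,\infty)$ such that:
\begin{itemize}
\item[(i)] $\cE_1(b,\varphi)=\int F\varphi$ for all $\varphi\in H^s_{(0,\infty)}$, and $c\rho^{-s}\1_{(0,3\rho)}\le F\le C\rho^{-s}$;
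\item[(ii)] $c\min\{t_+,\rho\}^s\le b(t)\le Ct_+^s$ for all $t\in\R$;
\item[(iii)] $\cE_1(b-b(\cdot-h))\le h$ and $\cE_1(\zeta_hb)\le Ch$ for all $h>0$.
\end{itemize}
The constants depend only on $s$ and on the constants in \eqref{eq:k}.
\end{proposition}

\begin{proof}
\emph{Step 1: The translation identity.} For $a>0$, to be chosen below, set
\[
I(v)=\cE_1(v)+\int_0^\infty(1-av)^2\dd t,\qquad Q(v,\varphi)=\cE_1(v,\varphi)+a^2\int_\R v\varphi\dd t.
\]
Then $Q$ is an equivalent scalar product on $H^s(\R)$. As $k$ has compact support, $I$ is finite at $v_0=a^{-1}\min\{t_+,1\}$. The functions that vanish on $(-\infty,0]$ and have finite $I$ therefore form the affine space $v_0+H^s_{(0,\infty)}$, on which $I$ has a unique minimizer $b$. Truncation does not increase $I$, so $0\le b\le1/a$. The Euler--Lagrange equation is the equation in (i) with $F=a(1-ab)\in[0,a]$, and
\[
I(b+\varphi)=I(b)+Q(\varphi,\varphi)\qquad\text{for }\varphi\in H^s_{(0,\infty)}.
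\]
For $h>0$, the translate $b(\cdot-h)$ is a competitor with $I(b(\cdot-h))=I(b)+h$. Hence $w=b-b(\cdot-h)$ satisfies
\begin{equation}\label{eq:identity}
Q(w,w)=h.
\end{equation}
This gives the first bound in (iii). Subtracting the equations for $b$ and for its translate, we also get
\begin{equation}\label{eq:orth}
Q(w,\varphi)=0\qquad\text{for }\varphi\in H^s_{(h,\infty)}.
\end{equation}
Since $w=b\ge0$ on $(-\infty,h]$, we may take $\varphi=w_-$, which yields $w\ge0$. As $h$ is arbitrary, $b$ has a nondecreasing representative.

\emph{Step 2: The upper bound.} For $0<t\le3$, identity \eqref{eq:identity} with $h=2t$ gives
\[
2t\ge\int_t^{2t}\int_{-t}^0b(\xi)^2k(\xi-\xi')\dd\xi'\dd\xi\ge c\,t^{1-2s}b(t)^2.
\]
Thus $b(t)\le C_1t^s$ on $(0,3]$, with $C_1$ independent of $a$. We now fix $a=(2C_1(3\rho)^s)^{-1}$. Then $F\ge a/2$ on $(0,3\rho)$, which proves (i). For $t>3$ we have $b(t)\le1/a\le2C_1t^s$, so the upper bound in (ii) holds.

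\emph{Step 3: The local energy and the lower bound.} By Step 2, for $|t|\le2h$,
\[
\int_\R b(t')(\zeta_h(t)-\zeta_h(t'))^2k(t-t')\dd t'\le C\int_\R|t'|^s\,\frac{\min\{1,|t-t'|/h\}^2}{|t-t'|^{1+2s}}\dd t'\le Ch^{-s}.
\]
Identity \eqref{eq:product} for $\cE_1$ and the monotonicity of $b$ now give
\[
\cE_1(\zeta_hb)\le\int_0^\infty F\zeta_h^2b\dd t+Ch^{1-s}b(2h).
\]
Since $Fb\le1$ and $b(2h)\le Ch^s$, this proves the second bound in (iii). Next, $\zeta_hb-w\in H^s_{(h,\infty)}$. Using \eqref{eq:identity}, \eqref{eq:orth}, and $F+a^2b=a$, we obtain
\[
h=Q(w,w)\le Q(\zeta_hb,\zeta_hb)\le\left(2ah+Ch^{1-s}\right)b(2h).
\]
For $h\le\rho$ we have $ah\le Ch^{1-s}$, and so $b(2h)\ge ch^s$. By monotonicity, this completes the proof of (ii).
\end{proof}

\section{Freezing estimates}\label{sec:freezing}

Our next aim is to show that $b(x_n)$ almost solves an equation for $L$ near a boundary point. We work in the following normalized setting.

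\begin{definition}\label{def:flat}
Let $\delta\in(0,\frac14]$. The pair $(K,\Omega)$ is \emph{$\delta$-flat} if the following hold.
\begin{itemize}
\item[(a)] There is an even, compactly supported $K_0$ with $\lambda\1_{B_{10}}(h)\le|h|^{n+2s}K_0(h)\le\Lambda$ and
\[
|K(x,y)-K_0(x-y)|\le\delta(|x|+|y|)^\sigma|x-y|^{-n-2s}\qquad\text{for all }x\ne y\text{ in }\R^n.
\]
\item[(b)] $\Omega\cap B_{10}=\{x_n>\gamma(x')\}\cap B_{10}$, where $\gamma$ is $1$-Lipschitz and $|\gamma(x')|\le\delta|x'|^{1+\alpha}$ for $|x'|\le1$.
\end{itemize}
\end{definition}

Let $\Omega$ be a $C^{1,\alpha}$ domain and $z\in\partial\Omega$. After a rigid motion, $z=0$ and $\Omega$ coincides in $B_\kappa$ with the epigraph of a $1$-Lipschitz function $\gamma$ satisfying $|\gamma(x')|\le C_\Omega|x'|^{1+\alpha}$. The constants $\kappa\in(0,\frac14]$ and $C_\Omega$ can be chosen uniformly for $z$ in a bounded set.

\begin{lemma}\label{lem:rescale}
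In these coordinates, assume \eqref{eq:K2} with $\cA=\Omega\cap B_\kappa$, and let $\delta\in(0,\frac14]$. Then the pair $(\vartheta^{n+2s}K(\vartheta\,\cdot,\vartheta\,\cdot),\vartheta^{-1}\Omega)$ is $\delta$-flat for all $0<\vartheta\le\vartheta_0(\delta,\Lambda,\alpha,\sigma,\kappa,C_\Omega)$.
\end{lemma}

\begin{proof}
The kernel $K_0(h)=\frac12(K(h,0)+K(0,-h))\1_{B_\kappa}(h)$ is even. With $m=|x|+|y|$, we claim that
\[
|K(x,y)-K_0(x-y)|\le2\Lambda(3m/\kappa)^\sigma|x-y|^{-n-2s}.
\]
If $3m\ge\kappa$, this follows from \eqref{eq:K1}. Otherwise the points $\bar x=x+2me_n$ and $\bar y=y+2me_n$ lie in $\{\xi_n>|\xi'|\}\cap B_\kappa\subset\Omega$. The pairs $(x,y)$, $(x-y,0)$, and $(0,y-x)$ are translates of $(\bar x,\bar y)$ by vectors of length at most $3m$, so the claim follows from \eqref{eq:K2}. After the dilation, (a) and (b) hold as soon as $10\vartheta\le\kappa$, $2\Lambda(3\vartheta/\kappa)^\sigma\le\delta$, and $C_\Omega\vartheta^\alpha\le\delta$.
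\end{proof}

The following estimate will be applied twice.

\begin{lemma}\label{lem:error}
Let $\ell>0$, and let $\tau,\nu\ge0$ with $\tau+\nu<s$. Suppose that
\[
|J(x,y)|\le\frac{(|x|+|y|)^\tau}{|x-y|^{n+2s}},\qquad|W(x)|\le|x|^{s+\nu},\qquad[W]_{H^s(B_{4\ell})}\le\ell^{\frac n2+\nu}.
\]
Then $|\cE^J(W,\varphi)|\le C(n,s,\tau,\nu)\,\ell^{\frac n2+\tau+\nu}[\varphi]$ for all $\varphi\in H^s_{B_{2\ell}}$.
\end{lemma}

\begin{proof}
On $B_{4\ell}\times B_{4\ell}$ we use the Cauchy--Schwarz inequality. Elsewhere the integrand vanishes unless one variable, say $x$, lies in $B_{2\ell}$ and $|y|\ge4\ell$. It is then bounded by $C|\varphi(x)||y|^{\tau+\nu-n-s}$, whose integral is $C\ell^{\tau+\nu-s}\|\varphi\|_{L^1}$. We conclude by \eqref{eq:poincare}.
\end{proof}

For a $\delta$-flat pair we fix the notation
\[
D=\Omega\cap B_1,\qquad\eps=\min\{\sigma,\alpha s/2\},\qquad h_\ell=4\delta\ell^{1+\alpha},\qquad k(t)=\int_{\R^{n-1}}K_0(h',t)\dd h',
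\]
with $k=K_0$ if $n=1$. This kernel is even, has compact support, and satisfies \eqref{eq:k}; for the lower bound, integrate over $|h'|\le|t|/3$. Given $\rho\in(0,1]$, we take $b$ and $F$ from Proposition \ref{prop:barrier} and put $V(x)=b(x_n)$.

\begin{lemma}\label{lem:freezing}
Let $(K,\Omega)$ be $\delta$-flat. Then $V\in H^s_{\loc}(\R^n)$, and for all $\ell\in(0,1]$ and $\varphi\in H^s_{D\cap B_{2\ell}}$,
\[
\left|\cE(V,\varphi)-\int F(x_n+h_\ell)\varphi(x)\dd x\right|\le C\sqrt\delta\,\ell^{\frac n2+\eps}[\varphi].
\]
The constant is independent of $\rho$ and $\delta$.
\end{lemma}

\begin{proof}
Let $\cE_0$ be the form with kernel $K_0(x-y)$. For any function $w$ on $\R$ and any $r>0$, Fubini's theorem gives
\begin{equation}\label{eq:lift}
\int_{B_r}\int_{\R^n}(w(x_n)-w(y_n))^2K_0(x-y)\dd y\dd x\le(2r)^{n-1}\cE_1(w).
\end{equation}
With $w=b$, which is bounded, this shows $V\in H^s_{\loc}(\R^n)$. With $w=\zeta_{4\ell}b$ it shows $[V]^2_{H^s(B_{4\ell})}\le C\ell^n$, by Proposition \ref{prop:barrier}(iii). Hence Lemma \ref{lem:error} with $\tau=\sigma$ and $\nu=0$ yields
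\[
|\cE(V,\varphi)-\cE_0(V,\varphi)|\le C\delta\,\ell^{\frac n2+\sigma}[\varphi].
\]
Next, let $\widetilde V(x)=b(x_n+h_\ell)$. By the Cauchy--Schwarz inequality, \eqref{eq:lift} with $w=b(\cdot+h_\ell)-b$, and Proposition \ref{prop:barrier}(iii),
\[
|\cE_0(V,\varphi)-\cE_0(\widetilde V,\varphi)|\le C(\ell^{n-1}h_\ell)^{1/2}[\varphi]\le C\sqrt\delta\,\ell^{\frac n2+\frac\alpha2}[\varphi].
\]
Finally, $D\cap B_{2\ell}\subset\{x_n>-h_\ell\}$, so $\bar\varphi(t)=\int\varphi(x',t)\dd x'$ belongs to $H^s_{(-h_\ell,\infty)}$. By Fubini's theorem and Proposition \ref{prop:barrier}(i),
\[
\cE_0(\widetilde V,\varphi)=\cE_1(b(\cdot+h_\ell),\bar\varphi)=\int F(x_n+h_\ell)\varphi(x)\dd x.\qedhere
\]
\end{proof}

\section{Estimates for the dual solution}\label{sec:dual}

This section contains the core of the proof. From now on $\ell$ ranges over $1,\frac12,\frac14,\dots$, and $\eta_\ell=\zeta_\ell-\zeta_{\ell/2}$. These functions are nonnegative, are supported in $A_\ell=\{\ell/2\le|x|\le2\ell\}$, and sum to $1$ in $B_1\setminus\{0\}$.

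\begin{proposition}\label{prop:dual}
There are $\delta_0,r_0\in(0,\frac14]$, depending only on $n,s,\lambda,\Lambda,\alpha,\sigma$, with the following property. Let $(K,\Omega)$ be $\delta_0$-flat, let $r\in(0,1]$, and set
\[
\mu=r^{-n-s}\1_{D\cap B_r},\qquad g=\cG_D\mu.
\]
Then, with constants independent of $r$:
\begin{itemize}
\item[(i)] $g(x)\le C|x|^{s-n}$ for a.e.\ $x$, and $[\eta_\ell g]\le C\ell^{-n/2}$ for all $\ell$;
\item[(ii)] $\|g\|_{L^1}\ge c$ if $r\le r_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(K,\Omega)$ be $\delta$-flat, and put
\[
M=1+\sup_{\rho>0}\rho^{-s}\int_{B_\rho}g,\qquad E_\ell=\ell^{n/2}[\eta_\ell g].
\]
The number $M$ is finite because $g\in L^2(\R^n)$ and $n>2s$. Since $g$ vanishes outside $B_1$, only $\rho\le1$ matters in the supremum.

\emph{Step 1: Bounds in terms of $M$.} By Lemma \ref{lem:max}, $Lg\le\mu\le|\cdot|^{-n-s}$ in every ball. By \eqref{eq:T1} and \eqref{eq:T2}, $T(g;|x|/2,x)\le CM|x|^{s-n}$. So Corollary \ref{cor:int}(i) in $B_{|x|/2}(x)$ gives
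\begin{equation}\label{eq:gpoint}
g(x)\le CM|x|^{s-n}\qquad\text{for a.e. }x.
\end{equation}
For $x\in A_\ell$ it follows that
\[
\int g(y)(\eta_\ell(x)-\eta_\ell(y))^2K(x,y)\dd y\le CM\int|y|^{s-n}\,\frac{\min\{1,|x-y|/\ell\}^2}{|x-y|^{n+2s}}\dd y\le CM\ell^{-n-s}.
\]
Moreover, $\cE(g,\eta_\ell^2g)=\int\mu\eta_\ell^2g\le C\ell^{-n-s}\int_{A_\ell}g$. Thus \eqref{eq:product} yields
\begin{equation}\label{eq:genergy}
E_\ell^2\le CM\ell^{-s}\int_{B_{2\ell}}g\le CM^2.
\end{equation}
By Corollary \ref{cor:int}(i) in $B_2$, the function $g$ is bounded. Hence \eqref{eq:product} also gives
\[
\cE(\zeta_\ell g)\le C\|\mu g\|_{L^\infty}\ell^n+C\|g\|_{L^\infty}^2\ell^{n-2s}\to0\qquad\text{as }\ell\to0.
\]
Therefore $g=\sum_\ell\eta_\ell g$ with convergence in $H^s_D$. We apply Lemma \ref{lem:freezing} to $\varphi=\eta_\ell g$ and sum over $\ell$. For every $\rho\in(0,1]$ and the corresponding $V$ and $F$, this gives
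\begin{equation}\label{eq:main}
\left|\cE(V,g)-\sum_\ell\int F(x_n+h_\ell)\,\eta_\ell g\dd x\right|\le C\sqrt\delta\sum_\ell\ell^\eps E_\ell.
\end{equation}

\emph{Step 2: The upper bound.} Since $0\le V\le C|x|^s$, Lemma \ref{lem:max}(i) gives $\cE(V,g)\le\int\mu V\le C$. For $x\in D\cap A_\ell\cap B_\rho$ we have $0<x_n+h_\ell\le|x|+\ell<3\rho$, and so $F(x_n+h_\ell)\ge c\rho^{-s}$. As $F$ and $g$ are nonnegative, \eqref{eq:main} and \eqref{eq:genergy} imply
\[
c\rho^{-s}\int_{B_\rho}g\le C+C\sqrt\delta\,M.
\]
Taking the supremum over $\rho$, we find $M\le C+C\sqrt\delta\,M$. We fix $\delta=\delta_0$ so small that the last term can be absorbed. Then $M\le C$, and (i) follows from \eqref{eq:gpoint} and \eqref{eq:genergy}.

\emph{Step 3: The lower bound.} Now take $\rho=1$, so that $F\le C$. In $B_1\setminus\Omega$ we have $x_n\le|x|^{1+\alpha}$, and hence $V\le C|x|^{s+\alpha s}$. Outside $B_1$ we have $V\le C|x|^s$. Thus, for a suitable constant $C_2$,
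\[
V\le\beta:=C_2|x|^{s+\eps}\qquad\text{outside }D.
\]
The function $\beta$ is homogeneous and locally H\"older continuous with an exponent larger than $s$, so $[\beta]_{H^s(B_{4\ell})}=C\ell^{\frac n2+\eps}$. Lemma \ref{lem:error} with $\tau=0$ and $\nu=\eps$ gives $|\cE(\beta,\eta_\ell g)|\le C\ell^\eps E_\ell$. Furthermore, $V\ge c|x|^s$ in the cone $\{x_n>|x|/2\}\cap B_1\subset D$. Applying Lemma \ref{lem:max}(i) to $\beta-V$, and then \eqref{eq:main}, we obtain
\[
c-Cr^\eps\le\int\mu(V-\beta)\le\cE(V-\beta,g)\le C\|g\|_{L^1}+C\sum_\ell\ell^\eps E_\ell.
\]
By \eqref{eq:genergy} and $M\le C$,
\[
E_\ell^2\le C\min\{1,\ell^{-s}\|g\|_{L^1}\}\le C\ell^{-\eps}\|g\|_{L^1}^{\eps/s}.
\]
Consequently $c-Cr^\eps\le C\|g\|_{L^1}+C\|g\|_{L^1}^{\eps/(2s)}$, which proves (ii) for small $r_0$.
\end{proof}

\section{Boundary regularity and Hopf lemma}\label{sec:Cs}

In this section we transfer the bounds for $g$ to general solutions and prove Theorem \ref{thm:Cs}. Throughout, $p\in(0,s]$ and $q\in(\frac np,\infty]$. In particular, $q>n/s>2$.

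\subsection{Growth at a boundary point}

\begin{proposition}\label{prop:growth}
Let $(K,\Omega)$ be $\delta_0$-flat and $d_\Omega^{s-p}f\in L^q(\Omega\cap B_{10})$. Let $Lu=f$ in $\Omega\cap B_{10}$ and $u=0$ in $B_{10}\setminus\Omega$. Then for all $r\in(0,10]$,
\begin{equation}\label{eq:growth-up}
T(u;r,0)\le Cr^s\left(T(u;1,0)+\|d_\Omega^{s-p}f\|_{L^q(D)}\right).
\end{equation}
If $u\ge0$ in $\R^n$ and $f\ge0$, then also
\begin{equation}\label{eq:growth-low}
T(u;r,0)\ge c\,r^s\,T(u;1,0).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:T1} we may assume $r\le1$. Let $\mu$ and $g$ be as in Proposition \ref{prop:dual}. In the first two steps we normalize the bracket in \eqref{eq:growth-up} to be at most $1$.

\emph{Step 1: The source term.} Since $\gamma$ is $1$-Lipschitz, for $x\in D$ we have
\[
d_\Omega(x)\asymp x_n-\gamma(x')\qquad\text{and}\qquad\int_{\R^n\setminus\Omega}|x-y|^{-n-2s}\dd y\ge c\,d_\Omega(x)^{-2s}.
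\]
The second bound gives Hardy's inequality $\|\varphi/d_\Omega^s\|_{L^2(D)}\le C[\varphi]$ for $\varphi\in H^s_D$. As $d_\Omega^sf\in L^2(D)$, it follows that $|f|\in(H^s_D)^*$. Thus $u_1=\cG_Df$ is well defined, and $|u_1|\le\cG_D|f|$. Because $1/q<p$, the conjugate exponent satisfies $(s-p)q'<1$, and so
\[
\int_{D\cap B_\ell}|f|\le\|d_\Omega^{p-s}\|_{L^{q'}(D\cap B_\ell)}\le C\ell^{\,n-s+p-\frac nq}.
\]
By the symmetry of $\cG_D$ and Proposition \ref{prop:dual}(i), for every $r\in(0,1]$,
\begin{equation}\label{eq:u1}
r^{-n-s}\int_{B_r}|u_1|\le\int_D|f|g\le C\int_D|f||x|^{s-n}\dd x\le C\sum_\ell\ell^{\,p-\frac nq}\le C.
\end{equation}

\emph{Step 2: The exterior data.} Let $U=|u-u_1|$. By \eqref{eq:u1} with $r=1$, we have $T(U;1,0)\le C$. By Lemma \ref{lem:kato}, $LU\le0$ in $B_1$, and hence $U\le C$ in $B_{1/2}$. Put $\chi=\zeta_{1/8}$. Then $\chi U\in H^s_D$, and these bounds and \eqref{eq:product} give $[\chi U]\le C$.

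Split $g=g_1+g_2$, where $g_1=\zeta_{1/32}\,g$ and $g_2=\sum_{\ell\ge1/16}\eta_\ell g$. By Proposition \ref{prop:dual}(i), $\|g_1\|_{L^1}+[g_2]\le C$. Since $\cE(U,g_1)\le0$, for $r\le1/8$ we obtain
\[
r^{-n-s}\int_{B_r}U=\cE(\chi U,g)\le-\cE((1-\chi)U,g_1)+\cE(\chi U,g_2)\le C\,T(U;1,0)\|g_1\|_{L^1}+C[\chi U][g_2]\le C,
\]
where we used \eqref{eq:disjoint}. For $r\in(\frac18,1]$ the resulting bound is trivial. Together with \eqref{eq:u1}, this shows $\int_{B_r}|u|\le Cr^{n+s}$ for all $r\le1$. Hence $T(u\1_{B_1};r,0)\le Cr^s$ by \eqref{eq:T2}. Since $T(u\1_{\R^n\setminus B_1};r,0)\le Cr^{2s}$, estimate \eqref{eq:growth-up} follows.

\emph{Step 3: The lower bound.} By \eqref{eq:T1} we may assume $r\le r_0$. The ball $B_1(5e_n)$ lies in $(\Omega\cap B_{10})\setminus B_4$. By Corollary \ref{cor:int}(ii) and \eqref{eq:T1}, $u\ge c\,T(u;1,0)$ in $B_{1/4}(5e_n)$. Since $\cE(u,g)=\int fg\ge0$, Lemma \ref{lem:max}(ii) and Proposition \ref{prop:dual}(ii) give
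\[
r^{-s}\,T(u;r,0)\ge c\int\mu u\ge c\,\|g\|_{L^1}\int_{B_{1/4}(5e_n)}u\ge c\,T(u;1,0).\qedhere
\]
\end{proof}

\subsection{Pointwise estimates}

Both main theorems are consequences of the following scale invariant statement.

\begin{theorem}\label{thm:local}
Let $\Omega$ be a $C^{1,\alpha}$ domain and let $S\subset\Omega$ be bounded. There is $R_0\in(0,\frac14]$ such that the following holds for all $x\in S$ and $0<R\le R_0$. Assume \eqref{eq:K2} with $\cA=\Omega\cap B_{1/2}(x)$. Let $Lu=f$ in $\Omega\cap B_R(x)$ and $u=0$ in $B_R(x)\setminus\Omega$, where $d_\Omega^{s-p}f\in L^q(\Omega\cap B_R(x))$. Set
\[
d=\min\{d_\Omega(x),R/2\},\qquad N=T(u;R,x)+R^{s+p-\frac nq}\|d_\Omega^{s-p}f\|_{L^q(\Omega\cap B_R(x))}.
\]
Then
\begin{equation}\label{eq:local-up}
\|u\|_{L^\infty(B_{d/8}(x))}+d^s[u]_{C^s(B_{d/8}(x))}\le C(d/R)^sN.
\end{equation}
If $u\ge0$ in $\R^n$ and $f\ge0$, then also
\begin{equation}\label{eq:local-low}
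u(x)\ge c\,(d/R)^s\,T(u;R,x).
\end{equation}
The radius $R_0$ depends only on $n,s,\lambda,\Lambda,\alpha,\sigma,\Omega$, and $S$.
\end{theorem}

\begin{proof}
We claim that $T(u;d,x)\le C(d/R)^sN$, and that $T(u;d,x)\ge c(d/R)^sT(u;R,x)$ if $u,f\ge0$. For $d=R/2$ this is \eqref{eq:T1}. Otherwise, choose $z\in\partial\Omega$ with $|x-z|=d$. Then $B_{R/2}(z)\subset B_R(x)$ and $B_\kappa(z)\subset B_{1/2}(x)$. If $R_0$ is small, Lemma \ref{lem:rescale} at $z$ with $\vartheta=R/20$ produces a $\delta_0$-flat pair. The dilation multiplies the weighted norm of the source term by $\vartheta^{s+p-n/q}$. So the claim follows from Proposition \ref{prop:growth} with $r=d/\vartheta$, and from \eqref{eq:T1}.

In $B_{d/2}(x)$ we have $d_\Omega\ge d/2$. Since $p>n/q$, it follows that
\[
d^{2s-\frac nq}\|f\|_{L^q(B_{d/2}(x))}\le Cd^{s+p-\frac nq}\|d_\Omega^{s-p}f\|_{L^q(B_{d/2}(x))}\le C(d/R)^sN.
\]
Parts (iii) and (ii) of Corollary \ref{cor:int}, applied in $B_{d/2}(x)$, now give \eqref{eq:local-up} and \eqref{eq:local-low}.
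\end{proof}

From here on, constants may also depend on $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:Cs}]
We apply Theorem \ref{thm:local} with $S=\Omega\cap B_{1/2}$ and $R=R_0$. For $x\in S$ we have $T(u;R_0,x)\asymp\|u\|_{L^1_{2s}(\R^n)}$ and $d(x):=\min\{d_\Omega(x),R_0/2\}\asymp d_\Omega(x)$. Thus \eqref{eq:local-low} is the Hopf lemma.

For the regularity estimate, assume $\|u\|_{L^1_{2s}(\R^n)}+\|d_\Omega^{s-p}f\|_{L^q(\Omega\cap B_1)}\le1$. By \eqref{eq:local-up}, $|u(x)|\le Cd(x)^s$ in $S$. Let $x,y\in S$ with $d(y)\le d(x)$. If $|x-y|<d(x)/8$, then \eqref{eq:local-up} gives $|u(x)-u(y)|\le C|x-y|^s$. Otherwise,
\[
|u(x)-u(y)|\le|u(x)|+|u(y)|\le Cd(x)^s\le C|x-y|^s.
\]
Hence $\|u\|_{C^s(\overline S)}\le C$. Applying this, after rescaling, in small balls around the points of $\overline\Omega\cap B_1$ shows that $u\in C^s_{\loc}(\overline\Omega\cap B_1)$.
\end{proof}

\section{Green function estimates}\label{sec:green}

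It remains to prove Theorem \ref{thm:green}. We use only the defining property of the Green function \cite{KKL23,KiWe24}:
\[
\int_\Omega G(\xi,y)\psi(\xi)\dd\xi=\cG_\Omega\psi(y)\qquad\text{for }y\in\Omega,\ \psi\in L^\infty(\Omega).
\]
This determines $G(\cdot,y)$ up to a null set. As usual, pointwise values refer to the precise representative $G(x,y)=\limsup_{\tau\to0}|B_\tau|^{-1}\int_{B_\tau(x)}G(\xi,y)\dd\xi$.

\begin{proof}[Proof of Theorem \ref{thm:green}]
Let $R_0$ be given by Theorem \ref{thm:local} with $S=\Omega$. Fix $x\ne y$ in $\Omega$, and set
\[
R=\min\left\{\frac12,\frac{R_0}{\diam\Omega}\right\}|x-y|,\qquad\theta(\xi)=\left(\frac{d_\Omega(\xi)}{|x-y|}\wedge1\right)^s,\qquad\omega=\omega_{R,y},\qquad\phi=\cG_\Omega\omega.
\]

\emph{Step 1: $G(x,y)\asymp\theta(y)\phi(x)$.} For small $\tau>0$ let $\psi=|B_\tau|^{-1}\1_{B_\tau(x)}$. The function $u=\cG_\Omega\psi$ is nonnegative and solves $Lu=0$ in $\Omega\cap B_R(y)$. By Theorem \ref{thm:local} at $y$ and the symmetry of $\cG_\Omega$,
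\[
\int G(\xi,y)\psi(\xi)\dd\xi=u(y)\asymp\theta(y)\int\omega u=\theta(y)\int\psi\phi.
\]
Since $\phi$ is continuous in $\Omega$, the claim follows as $\tau\to0$.

\emph{Step 2: $\phi(x)\asymp\theta(x)R^{2s-n}$.} By \eqref{eq:T1} and the definition of $\phi$,
\[
T(\phi;R,x)\asymp T(\phi;R,y)=\int\omega\phi=\cE(\phi)=\sup_{0\ne\varphi\in H^s_\Omega}\frac{(\int\omega\varphi)^2}{\cE(\varphi)}.
\]
By the Sobolev inequality, the supremum is at most $C\|\omega\|_{L^{2n/(n+2s)}}^2=CR^{2s-n}$. On the other hand, $\Omega$ is a bounded Lipschitz domain, so $\Omega\cap B_R(y)$ contains a ball $B_{2cR}(\xi)$. The choice $\varphi=\zeta_{cR}(\cdot-\xi)$ shows that the supremum is at least a constant times $R^{2s-n}$. Thus $T(\phi;R,x)\asymp R^{2s-n}$. Since $0\le\omega\le R^{-n}$, Theorem \ref{thm:local} at $x$, with $p=s$ and $q=\infty$, proves the claim.

Combining the two steps, we obtain $G(x,y)\asymp\theta(x)\theta(y)|x-y|^{2s-n}$.
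\end{proof}

\end{document}
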